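\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}

\title{Globally F-regular type and split morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every normal variety $Y$ in characteristic zero receives a
morphism $f:X\to Y$ with $f_*\sO_X=\sO_Y$ from a smooth variety $X$ whose
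reductions are globally $F$-regular for a set of primes of density arbitrarily
close to one. This answers a question of Sun and Zhou in the negative. The
variety $X$ has no anti-pluricanonical sections, so the Schwede--Smith
conjecture for dense globally $F$-regular type does not extend to
quasi-projective varieties. As a special case, we obtain an affine variety and
a variety without non-constant functions which have isomorphic reductions for
most primes.
\end{abstract}
\keywords{Globally $F$-regular type, Syzygy bundles, Torsors}
\subjclass{Algebraic Geometry, 14G17, 13A35, 14H60}
\maketitle

\section{Introduction}

A variety $X$ in characteristic $p>0$ is called $F$-split if
$\sO_X\to F_*\sO_X$ has an $\sO_X$-linear left inverse, where $F$ is the
Frobenius morphism. Following K.~E.~Smith \cite{Sm}, a normal variety is called
globally $F$-regular if each effective divisor $D$ admits an $e>0$ for which
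$\sO_X\to F^e_*\sO_X(D)$ has a left inverse. As in \cite{SZ}, we say that a
variety in characteristic zero is of globally $F$-regular type if a dense set
of its reductions is globally $F$-regular. Many authors call this
\emph{dense} globally $F$-regular type.

Two properties make global $F$-regularity useful in characteristic $p$. First,
it passes from $X$ to $Y$ along any morphism $f:X\to Y$ such that
$\sO_Y\to f_*\sO_X$ is split (cf.\ Corollary 6.4 of \cite{SS} and Lemma 2.3 of
\cite{SZ}). Second, it forces $-K_X$ to be positive: there is a klt boundary
$\Delta$ with $-(K_X+\Delta)$ ample (Theorem 4.3 of \cite{SS}).

It is natural to ask for both properties in characteristic zero. For
projective varieties the second one is the Schwede--Smith conjecture, which is
known for surfaces (cf.\ \cite{GT}) and for $\mathbb Q$-factorial Mori dream
spaces (cf.\ \cite{GOST}). The first one was raised by Sun and Zhou in their
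work on moduli spaces of parabolic bundles, where they avoid it by an argument
special to GIT quotients.

\begin{question}[Question 2.7 of \cite{SZ} and \cite{SZ2}]\label{q1.1}
Suppose that $X$ is of globally $F$-regular type and that $f:X\to Y$ is a
morphism of varieties for which $\sO_Y\to f_*\sO_X$ is split. Must $Y$ be of
globally $F$-regular type?
\end{question}

The answer is yes when $f$ is proper, because $f_*\sO_X$ is then coherent and
commutes with general reductions. There is also Zhuang's theorem \cite{Zh}
that klt type descends along pure morphisms of affine varieties, which was
recently reproved by reduction modulo $p$ in \cite{AA}. Our main result shows
that in general nothing descends except normality. We work over an
algebraically closed field $K$ of characteristic zero.

\begin{thm}[See Theorem \ref{thm4.2}]\label{thm1.2}
Let $Y$ be a normal variety over $K$ and let $\varepsilon>0$. Then there are a
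smooth quasi-projective variety $X$, a morphism $f:X\to Y$ and a smooth affine
variety $X'$ such that
\begin{itemize}
\item[(1)] $f_*\sO_X=\sO_Y$, and $H^0(X,\omega_X^{-m})=0$ for all $m\ge1$;
\item[(2)] for a set of primes $p$ of density greater than $1-\varepsilon$,
the modulo $p$ reductions of $X$ and $X'$ are isomorphic, so that those of $X$
are globally $F$-regular;
\item[(3)] for another set of primes $p$ of positive density, the modulo $p$
reductions of $X$ are not $F$-split.
\end{itemize}
\end{thm}

\begin{cor}[See Corollary \ref{cor4.3}]\label{cor1.3}
The varieties $Y$ which occur in Question \ref{q1.1} are exactly the normal
varieties.
\end{cor}

Thus $Y$ may be a curve of genus two, and it may fail to be Cohen--Macaulay.
The theorem has consequences even when $Y$ is a point. In that case $X$ has
only constant functions, although most of its reductions are affine. By (1),
there is no effective $\mathbb Q$-divisor $\Delta$ on $X$ with
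$-(K_X+\Delta)$ ample or $\mathbb Q$-linearly trivial, so the quasi-projective
form of the Schwede--Smith conjecture is false. By (3), global $F$-regularity
for a dense set of primes does not imply $F$-splitting for all large primes.

We state the limits of these results. Our varieties $X$ are not proper, and we
do not decide the Schwede--Smith conjecture for projective varieties. We also
do not decide the variant of Question \ref{q1.1} in which the reductions of
$X$ are assumed to be globally $F$-regular for all large primes.

The idea of the proof is to twist Jouanolou's device. A quasi-projective
variety $B$ carries a torsor $J\to B$ under a vector bundle $V$ such that $J$
is affine. Given a nowhere vanishing section $w$ of a second bundle $W$, we
push $J$ out along $V\to V\otimes W$ to get a torsor $X\to B$. If $W$ is
positive enough, all functions on $X$ come from $B$. If $w$ has a left
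inverse, then $X$ is a vector bundle over $J$, hence affine. We choose $B$ so
that the first case occurs in characteristic zero and the second occurs modulo
most primes.

The choice of $B$ builds on earlier work. Brenner \cite{Br1} found semistable
syzygy bundles on Fermat curves which are destabilized by Frobenius modulo
infinitely many primes. Brenner and Katzman \cite{BK} studied the element
$x^3y^3$ and the ideal $(x^4,y^4,z^4)$ on the Fermat curve of degree seven, and
obtained a torsor whose affineness depends on $p$. This is the closest earlier
result, and the torsors of Section 3 are modelled on theirs. What we add is a
family of such torsors which covers all but a bounded number of residue
classes, and the push-out construction, which transfers the phenomenon to an
arbitrary base $Y$.

The article is organized as follows. Section 2 contains the facts on torsors
that we need. In Section 3, we study syzygy bundles on Fermat curves and their
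torsors. In Section 4, we prove Theorem \ref{thm1.2} and Corollary
\ref{cor1.3}.

\section{Globally F-regular varieties and torsors}

A variety is an integral separated scheme of finite type over an algebraically
closed field. An integral model of a variety $X$ over $K$ is a flat scheme
$X_A$ of finite type over a finitely generated $\ZZ$-algebra $A\subset K$,
together with an isomorphism $X_A\otimes_AK\cong X$. For a closed point
$s\in\Spec(A)$ of residue characteristic $p$, the scheme
$X_s=X_A\otimes_A\overline{k(s)}$ is called a modulo $p$ reduction of $X$.

\begin{defn}[Definition 2.4 of \cite{SZ}]\label{defn2.1}
The variety $X$ is of \emph{globally $F$-regular type} if it has an integral
model such that $X_s$ is globally $F$-regular for a dense set of closed points
$s\in\Spec(A)$.
\end{defn}

Every nonempty open subset of $\Spec(A)$ has closed points of all large
residue characteristics. Hence the closed points lying over an infinite set of
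primes are dense. We use two standard facts in characteristic $p$:
\begin{itemize}
\item a smooth affine variety is globally $F$-regular, since $F$-finite
regular rings are strongly $F$-regular (cf.\ \cite{HH});
\item a smooth $F$-split variety $X$ has $H^0(X,\omega_X^{1-p})\neq0$, since
this group is identified with $\operatorname{Hom}(F_*\sO_X,\sO_X)$
(cf.\ Section 1.3 of \cite{BrKu}).
\end{itemize}

Let $V$ be a vector bundle on a smooth variety $B$, and let $\Tot(V)$ be its
total space. Torsors $\pi:T\to B$ under $V$ are classified by $H^1(B,V)$. The
morphism $\pi$ is smooth and affine, and
\begin{equation}\label{2.1}
\omega_T=\pi^*(\omega_B\otimes\det V^{\vee}).
\end{equation}
A homomorphism $V\to V'$ gives a push-out torsor under $V'$.

\begin{lem}\label{lem2.2}
Let $N$ be a line bundle on $B$ with $H^0(B,\Sym^jV^{\vee}\otimes N)=0$ for
all $j\ge1$. Then $H^0(T,\pi^*N)=H^0(B,N)$.
\end{lem}

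\begin{proof}
The degree along the fibres gives an exhaustive increasing filtration of
$\pi_*\sO_T$ with graded pieces $\Sym^jV^{\vee}$ for $j\ge0$.
\end{proof}

By Jouanolou's lemma (Lemme 1.5 of \cite{Jo}), every quasi-projective variety
carries a torsor under a vector bundle whose total space is affine. For
$\PP^1$ one may take the complement of the diagonal in $\PP^1\times\PP^1$,
which is a torsor under $\sO(-2)$.

\begin{lem}\label{lem2.3}
Let $J\to B$ be a torsor under $V$ with $J$ affine. Let $w:\sO_B\to W$ be a
nowhere vanishing section of a vector bundle, with cokernel $\overline W$. Let
$X$ be the push-out of $J$ along $1\otimes w:V\to V\otimes W$, and let
$$X'=J\times_B\Tot(V\otimes\overline W).$$
Then $X'$ is affine. If $w$ has a left inverse, then $X\cong X'$.
\end{lem}

\begin{proof}
The variety $X'$ is a vector bundle over $J$, so it is affine. A left inverse
of $w$ identifies $1\otimes w$ with the inclusion of the first summand of
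$V\oplus(V\otimes\overline W)$. The push-out of $J$ along this inclusion is
$X'$.
\end{proof}

The following affineness criterion is of a known type (cf.\ \cite{Gi} and
\cite{Br2}). We include a proof of the form that we use.

\begin{lem}\label{lem2.4}
Let $C$ be a smooth projective curve of genus $g$ in characteristic $p>2g-2$,
and let $T\to C$ be the torsor of a class $c\in H^1(C,E)$. Assume that there
are a line bundle $N$ of negative degree and a homomorphism
$\varphi:F^*E\to N$ such that $\varphi(F^*c)\ne0$ in $H^1(C,N)$. Then $T$ is
affine.
\end{lem}

\begin{proof}
Let $T'$ be the torsor of $c'=\varphi(F^*c)$. The relative Frobenius of
$\Tot(E)$ followed by $\varphi$ is a homomorphism $\Tot(E)\to\Tot(N)$ of group
schemes over $C$. It induces a $C$-morphism $T\to T'$, which is affine since
$T$ and $T'$ are affine over $C$. So it is enough to show that $T'$ is affine.

The surface $T'$ is the complement of a section $D$ in a ruled surface, and
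$D^2=-\deg N>0$. By the Nakai criterion, $D$ is ample unless $T'$ contains a
complete curve. Such a curve gives a finite morphism from a smooth curve to
$C$ which kills $c'$. As a morphism of schemes, it can be written as
$F^e\circ h$, where $h:\Gamma\to C$ induces a separable extension of function
fields. Replacing $\Gamma$ by a cover, we may assume that this extension is
Galois.

For any line bundle $N'$ of negative degree, the kernel of $F^*$ on
$H^1(C,N')$ is a quotient of
$$H^0(C,(F_*\sO_C/\sO_C)\otimes N')\subset H^0(C,\omega_C\otimes N'^{\,p})=0.$$
Hence $F^{e*}c'\neq0$. On the other hand, the torsor of $F^{e*}c'$ has a
section over $\Gamma$. This section is unique, as $H^0(\Gamma,h^*N^{p^e})=0$.
It is therefore Galois invariant and descends to $C$, a contradiction.
\end{proof}

\section{Syzygy bundles on Fermat curves and their torsors}

In this section, we construct torsors which have very few sections in
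characteristic zero, and such that one of them is affine modulo most primes.

\begin{nota}\label{nota3.1}
Let $n\ge13$ be a prime, and let $C\subset\PP^2$ be the curve $x^n+y^n=z^n$
over $\ZZ[1/n]$. It is smooth, with $\omega_C=\sO_C(n-3)$. Put $u=x^n$,
$v=y^n$ and $I=\{\,i\in\ZZ\mid 1\le i<n/6\,\}$. For $i\in I$, define $E_i$ by
\begin{equation}\label{3.1}
0\to E_i\to\sO_C(2i)^{\oplus3}
\xrightarrow{(x^{4i},\,y^{4i},\,z^{4i})}\sO_C(6i)\to0 .
\end{equation}
It has rank two and trivial determinant, so $E_i^{\vee}\cong E_i$. Let
$$T_i=\{\,(\alpha,\beta,\gamma)\in\Tot(\sO_C(2i)^{\oplus3})\mid
\alpha x^{4i}+\beta y^{4i}+\gamma z^{4i}=(xy)^{3i}\,\}.$$
This is a torsor under $E_i$, and we denote its class by $c_i$. We use the
same letters after base change to an algebraically closed field $k$, and write
$\sO(d)$ for the pullback of $\sO_C(d)$ to $T_i$.
\end{nota}

The first statement of the next proposition is obtained as in \cite{Br1}. The
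second rests on the calculation of a single coefficient.

\begin{prop}\label{prop3.2}
Let $k$ have characteristic $p>n(n-3)$. Assume that $ip=nt+\theta$ for
integers $t$ and $\theta$ with $n/6<\theta<n/4$. Then $F^*E_i$ is not
semistable, and $T_i$ is affine.
\end{prop}

\begin{proof}
Let $m=2t$ and
$$G(u,v)=\sum_{l=0}^m(-1)^l\binom{2m-l}{m}\binom{m+l}{m}u^lv^{m-l}\in\ZZ[u,v].$$
For $m+1\le j\le2m$, the coefficient of $u^jv^{3m+1-j}$ in $(u+v)^{2m+1}G$ is
$$\frac{(2m+1)!}{(m!)^3}\sum_{l=0}^m(-1)^l\binom ml
\frac{(2m-l)!}{(j-l)!}\cdot\frac{(m+l)!}{(2m+1-j+l)!}.$$
The two fractions inside the sum are polynomials in $l$ of degrees $2m-j$ and
$j-m-1$. Their product has degree $m-1$, so the alternating sum vanishes.
Every other monomial of degree $3m+1$ is divisible by $u^{2m+1}$ or
$v^{2m+1}$. Thus there are forms $G_1,G_2\in\ZZ[u,v]$ of degree $m$ with
\begin{equation}\label{3.2}
G_1u^{2m+1}+G_2v^{2m+1}+G\cdot(u+v)^{2m+1}=0.
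\end{equation}

Put $\tau=n-4\theta$ and $\delta=6\theta-n$. Both are positive, and
$$n(2m+1)=4ip+\tau,\qquad nm+\tau=2ip-\delta.$$
By \eqref{3.1}, the bundle $F^*E_i\subset\sO_C(2ip)^{\oplus3}$ consists of the
syzygies of $\xi=(x^{4ip},y^{4ip},z^{4ip})$. So \eqref{3.2} says that
$$\sigma=(x^{\tau}G_1,\ y^{\tau}G_2,\ z^{\tau}G)\in
H^0(C,F^*E_i\otimes\sO_C(-\delta)).$$
The coefficient of $u^tv^t$ in $G$ is $(-1)^t\binom{3t}{t}^2$. It is nonzero
in $k$, because $3t<3ip/n<p$. Hence $\sigma\ne0$, and $F^*E_i$ is not
semistable.

The vector $\xi$ vanishes nowhere on $C$, so the cross product of two syzygies
of $\xi$ is a multiple of $\xi$. Define $\varphi:F^*E_i\to\sO_C(-\delta)$ by
$$\sigma\times\eta=\varphi(\eta)\,\xi.$$
For the cover of $C$ by $\{x\ne0\}$ and $\{y\ne0\}$, the class $F^*c_i$ is
represented up to sign by the cocycle
$$\eta=(xy)^{3ip}\,(x^{-4ip},\,-y^{-4ip},\,0).$$
The first component of $\sigma\times\eta$ is
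$z^{\tau}G\cdot(xy)^{3ip}y^{-4ip}$. Therefore
$$\varphi(\eta)=\frac{z^{\tau}\,G(x^n,y^n)}{(xy)^{nt+\theta}}.$$

The homogeneous coordinate ring $R$ of $C$ is free over $k[x,y]$ with basis
$1,z,\dots,z^{n-1}$. So $\bigoplus_dH^1(C,\sO_C(d))=R_{xy}/(R_x+R_y)$ has the
basis $z^lx^{-a}y^{-b}$, where $0\le l<n$ and $a,b\ge1$. Since $0<\theta<n$,
the only monomial of $G$ which contributes to the class of $\varphi(\eta)$ is
$u^tv^t$. We get
\begin{equation}\label{3.3}
\varphi(F^*c_i)=\pm\binom{3t}{t}^2\frac{z^{\tau}}{(xy)^{\theta}}\neq0.
\end{equation}
As $2g-2=n(n-3)<p$, Lemma \ref{lem2.4} shows that $T_i$ is affine.
\end{proof}

The next lemma is known, and follows from Han's theorem on syzygy gaps (see
Section 5 of \cite{BrK}). We give a direct proof along the lines of Monsky's
use of Mason's theorem in \cite{Mo}.

\begin{lem}\label{lem3.3}
Let $k$ have characteristic zero, or characteristic $p\equiv\pm1\pmod n$. Then
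$h^*E_i$ is semistable for every finite morphism $h:\Gamma\to C$ from a smooth
curve.
\end{lem}

\begin{proof}
Separable pullbacks preserve semistability. So it is enough to prove the
semistability of the bundle $E\subset\sO_C(2iq)^{\oplus3}$ of syzygies of
$(x^{4iq},y^{4iq},z^{4iq})$, where $q=1$ in characteristic zero and $q$ is any
power of $p$ otherwise.

Suppose that $L\subset E$ is a line subbundle of positive degree. It is
unique, hence invariant under the group $\mu_n\times\mu_n$ which scales $x$
and $y$. If $(\alpha,\beta,\gamma)$ is a nonzero rational section of $L$, it
follows that the point
$(\alpha x^{4iq}:\beta y^{4iq}:\gamma z^{4iq})\in\PP^2(k(C))$ is defined over
the fixed field $k(u/v)$. Write it as $(A_1:A_2:A_3)$, where the $A_j$ are
forms in $u,v$ of the same degree $d$, have no common zero, and satisfy
$A_1+A_2+A_3=0$. Let $e_1$, $e_2$, $e_3$ be the orders of vanishing of $A_1$
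at $u=0$, of $A_2$ at $v=0$, and of $A_3$ at $u+v=0$.

The triple $(A_1/x^{4iq},A_2/y^{4iq},A_3/z^{4iq})$ is a rational section of
$L\otimes\sO_C(nd-6iq)$. It has order $\min(ne_1-4iq,0)$ at each of the $n$
points with $x=0$, and similarly for $y$ and $z$. It has no other zeros or
poles. With $\lambda=4iq/n$, this gives
\begin{equation}\label{3.4}
0<\frac{\deg L}{n^2}=\sum_{j=1}^3\min(e_j,\lambda)-\frac{3\lambda}{2}-d.
\end{equation}
If $d=0$, at least two of the $e_j$ are zero, which contradicts \eqref{3.4}.
So $d>0$, and $A_1/A_2$ is not constant.

If $A_1/A_2$ is a $p$-th power, then so are all $A_j$. We take $p$-th roots
and divide $d$, $e_j$ and $\lambda$ by $p$, which keeps the right side of
\eqref{3.4} positive. Repeating this, we may assume that
$A_1/A_2:\PP^1\to\PP^1$ is separable. Now $\lambda=4ip^l/n$ for some $l\in\ZZ$
(and $\lambda=4i/n$ in characteristic zero). Since $p\equiv\pm1\pmod n$ and
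$4i/n<2/3$, there is an even integer $b$ with
$$|\lambda-b|<2/3.$$

The Riemann--Hurwitz formula gives $\sum(e_j-1)\le2d-2$, that is,
$\sum e_j\le2d+1$. Twice the right side of \eqref{3.4} equals
$\sum e_j-2d-\sum|e_j-\lambda|$. Hence
$$\sum e_j=2d+1,\qquad\sum|e_j-\lambda|<1.$$
The inequality forces the three integers $e_j$ to be equal, and the equality
shows that their common value is odd. But then $|e_j-\lambda|>1/3$ for each
$j$, a contradiction.
\end{proof}

The use of a Frobenius-unstable reduction in the proof of (2) below also
appears in \cite{La}.

\begin{prop}\label{prop3.4}
Let $i\in I$.
\begin{itemize}
\item[(1)] If $k$ has characteristic zero, or characteristic
$p\equiv\pm1\pmod n$, then $H^0(T_i,\sO(d))=0$ for all $d<0$.
\item[(2)] If $k$ has characteristic zero, then $H^0(T_i,\sO)=k$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{lem2.2}, it is enough to show that $\Sym^jE_i\otimes\sO_C(d)$
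has no nonzero section for $j\ge1$, where $d<0$ in (1) and $d=0$ in (2).

Suppose that it has one. At the generic point this section is a binary form,
so it splits into linear factors on a finite cover $h:\Gamma\to C$. The
factors span line subbundles $L_1,\dots,L_j\subset h^*E_i$. Their product is a
subbundle of $\Sym^jh^*E_i$, and so
$$H^0(\Gamma,L_1\otimes\cdots\otimes L_j\otimes h^*\sO_C(d))\ne0.$$
By Lemma \ref{lem3.3}, each $L_l$ has degree at most zero. Thus $d\ge0$, which
proves (1).

If $d=0$, all $L_l$ have degree zero. Then $h^*E_i$ is an extension of two
line bundles of degree zero. In characteristic zero, we spread out $h$ and
this extension. The Frobenius pullback of such an extension is again such an
extension, hence semistable. So $F^*E_i$ is semistable in every large
characteristic. On the other hand, $n\ge13$ gives an integer $\theta$ with
$n/6<\theta<n/4$. By Dirichlet's theorem, there are infinitely many primes $p$
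with $ip\equiv\theta\pmod n$. This contradicts Proposition \ref{prop3.2}.
\end{proof}

\begin{defn}\label{defn3.5}
A class $c\in(\ZZ/n\ZZ)^{\times}$ is called \emph{good} if there is an
$i\in I$ such that $ic$ is congruent to an integer in the interval
$(n/6,n/4)$.
\end{defn}

\begin{lem}\label{lem3.6}
For every prime $n\ge13$, at most $756$ classes in $(\ZZ/n\ZZ)^{\times}$ are
not good.
\end{lem}

\begin{proof}
Let $c\in(\ZZ/n\ZZ)^{\times}$. By Dirichlet's approximation theorem, there are
integers $q$ and $d$ with
$$1\le q\le12,\qquad|d|\le n/13,\qquad qc\equiv d\pmod n.$$
Note that $d\ne0$. Assume that $|d|\ge5q$.

If $d>0$, let $l$ be the least integer with $ld>n/6$. Then
$ld\le n/6+n/13<n/4$. If $d<0$, let $l$ be the least integer with
$l|d|>3n/4$. Then $l|d|\le3n/4+n/13<5n/6$, so $n/6<n+ld<n/4$. In both cases
$i=lq$ satisfies $1\le i\le l|d|/5<n/6$ and $ic\equiv ld$. So $c$ is good.

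The pair $(q,d)$ determines $c$, and the number of pairs with $0<|d|<5q$ is
$\sum_{q=1}^{12}2(5q-1)=756$.
\end{proof}

\section{Split images of varieties of globally F-regular type}

In this section, we apply Lemma \ref{lem2.3} over a product of the torsors
$T_i$.

Let $Y$ be a normal variety over $K$. By Chow's lemma, there is a projective
birational morphism to $Y$ from a quasi-projective variety. As $Y$ is normal,
it is an isomorphism outside a closed subset of $Y$ of codimension at least
two. So there is a smooth quasi-projective open set $U\subset Y$ with
$$\operatorname{Codim}(Y\setminus U)\ge2.$$
Choose a torsor $J_U\to U$ under a vector bundle $V_U$ of rank $\rho$ such
that $J_U$ is affine. Fix a prime
\begin{equation}\label{4.1}
n\ge\max\{13,\ 9\rho+5\},
\end{equation}
and keep Notation \ref{nota3.1}. Let $J_C\to C$ be the pullback of the
Jouanolou torsor of $\PP^1$ under the finite morphism $(x:y):C\to\PP^1$. It is
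a torsor under $\sO_C(-2)$, and $J_C$ is affine.

\begin{nota}\label{nota4.1}
Let $P=\prod_{i\in I}T_i$ and $B=P\times U$. Write $\sO_i(d)$, $x_i$, $y_i$
for the pullbacks of $\sO(d)$, $x$, $y$ from the factor $T_i$. The variety
$$J=\prod_{i\in I}(T_i\times_CJ_C)\times J_U$$
is affine, and it is a torsor over $B$ under
$$V=V_U\oplus\bigoplus_{i\in I}\sO_i(-2).$$
Consider the bundle and the nowhere vanishing section
$$W=\bigoplus_{i\in I}\sO_i(3)^{\oplus2},\qquad w=(x_i^3,\,y_i^3)_{i\in I}.$$
Let $\pi:X\to B$ and $X'$ be given by Lemma \ref{lem2.3}, and let $f$ be the
composition $X\to B\to U\subset Y$.
\end{nota}

The variety $X$ is smooth and quasi-projective, and $X'$ is smooth and affine.
Choose a finitely generated $\ZZ$-algebra $A\subset K$ in which all primes
$p\le n(n-3)$ are invertible, and over which $U$, $V_U$ and $J_U$ have models.
Enlarging $A$, we may assume that the model of $U$ is smooth with
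geometrically integral fibres and that the model of $J_U$ is affine. The
construction of Notation \ref{nota4.1} then gives integral models of $X$ and
$X'$ over $A$, and it commutes with base change.

\begin{thm}\label{thm4.2}
Let $s\in\Spec(A)$ be a closed point of residue characteristic $p$.
\begin{itemize}
\item[(1)] We have $f_*\sO_X=\sO_Y$, and $H^0(X,\omega_X^{-m})=0$ for all
$m\ge1$.
\item[(2)] If the class of $p$ modulo $n$ is good, then $X_s\cong X'_s$. In
particular, $X_s$ is affine and globally $F$-regular. These primes have
density at least $1-756/(n-1)$.
\item[(3)] If $p\equiv\pm1\pmod n$, then $X_s$ is not $F$-split.
\end{itemize}
\end{thm}

\begin{proof}
We prove (2) first. By Definition \ref{defn3.5} and Proposition \ref{prop3.2},
there is an $i\in I$ such that $(T_i)_s$ is affine. So the surjection
$$(x^3,y^3):\sO(-3)^{\oplus2}\to\sO$$
is surjective on global sections over $(T_i)_s$. Pulling back a preimage of
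$1$, we get $a,b\in H^0(B_s,\sO_i(-3))$ with $ax_i^3+by_i^3=1$. The projection
$W_s\to\sO_i(3)^{\oplus2}$ followed by $(a,b)$ is a left inverse of $w$. By
Lemma \ref{lem2.3}, $X_s\cong X'_s$. This is a smooth affine variety, hence it
is globally $F$-regular. The bound on the density follows from Lemma
\ref{lem3.6} and Dirichlet's theorem.

For the rest of the proof, we work either over $K$, or over $\overline{k(s)}$
with $p\equiv\pm1\pmod n$. Let $U'\subset U$ be open and let $\sG$ be a vector
bundle on $U'$. We claim that
\begin{equation}\label{4.2}
H^0\Big(P\times U',\ \bigotimes_{i\in I}\sO_i(d_i)\otimes\sG\Big)=0
\qquad\text{if }\ \sum_{i\in I}d_i<0.
\end{equation}
Indeed, by the K\"unneth formula this group is
$\bigotimes_iH^0(T_i,\sO(d_i))\otimes H^0(U',\sG)$. Some $d_i$ is negative,
and the corresponding factor vanishes by Proposition \ref{prop3.4} (1).

The bundle $(V\otimes W)^{\vee}$ is a direct sum of copies of
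$V_U^{\vee}\otimes\sO_i(-3)$ and of $\sO_l(2)\otimes\sO_i(-3)$, where
$i,l\in I$. Hence $\Sym^j(V\otimes W)^{\vee}$ is a direct sum of bundles of
the form
\begin{equation}\label{4.3}
\bigotimes_{i\in I}\sO_i(d_i)\otimes\sG,\qquad\sum_{i\in I}d_i\le-j,
\end{equation}
with $\sG$ pulled back from $U$. Over $K$, we deduce from Lemma \ref{lem2.2},
\eqref{4.2}, \eqref{4.3} and Proposition \ref{prop3.4} (2) that
$$\sO_X(f^{-1}(U'))=H^0(P\times U',\sO)=\sO_U(U').$$
Since $Y$ is normal and $Y\setminus U$ has codimension at least two, this
gives $f_*\sO_X=\sO_Y$.

Next we compute the canonical bundle. Let $\nu=|I|$, so that $\nu<n/6$. The
ranks of $V$ and $W$ are $\nu+\rho$ and $2\nu$, and
$$\det(V\otimes W)=(\det V)^{2\nu}\otimes(\det W)^{\nu+\rho}.$$
By \eqref{2.1}, we have $\omega_{T_i}=\sO(n-3)$, and then
$$\omega_X^{-1}=\pi^*\Big(\bigotimes_{i\in I}\sO_i(\kappa)\otimes N\Big)$$
for a line bundle $N$ on $U$, where
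$$\kappa=-4\nu+6(\nu+\rho)-(n-3)<6\rho+3-\frac{2n}{3}<0$$
by \eqref{4.1}. Now Lemma \ref{lem2.2}, \eqref{4.2} and \eqref{4.3} show that
$H^0(X,\omega_X^{-m})=0$ for all $m\ge1$. Over $K$, this completes the proof
of (1). Over $\overline{k(s)}$, the case $m=p-1$ proves (3).
\end{proof}

Theorem \ref{thm1.2} follows by taking $n$ so large that
$756/(n-1)<\varepsilon$.

\begin{cor}\label{cor4.3}
For a variety $Y$ over $K$, the following statements are equivalent.
\begin{itemize}
\item[(1)] $Y$ is normal.
\item[(2)] There are a smooth quasi-projective variety $X$ of globally
$F$-regular type and a morphism $f:X\to Y$ with $f_*\sO_X=\sO_Y$.
\item[(3)] There are a variety $X$ of globally $F$-regular type and a morphism
$f:X\to Y$ such that $\sO_Y\to f_*\sO_X$ is split.
\end{itemize}
\end{cor}

\begin{proof}
Theorem \ref{thm4.2}, with $n>757$, gives $(1)\Rightarrow(2)$, and
$(2)\Rightarrow(3)$ is clear. Assume (3). A dense set of reductions of $X$ is
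normal, so $X$ is normal. For a nonempty affine open set $Y_0\subset Y$, the
ring $\sO_Y(Y_0)$ is a direct summand of the integrally closed domain
$\sO_X(f^{-1}(Y_0))$. Hence it is integrally closed.
\end{proof}

A smooth projective curve of genus at least two has no $F$-split reduction, so
it is not of globally $F$-regular type. Thus Question \ref{q1.1} has a
negative answer.

\end{document}
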